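\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pd}{\partial}
\newcommand{\U}{\mathcal U}
\newcommand{\bk}{{\bf k}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Wall-Induced Transition from Hexagons to Rolls in Non-Boussinesq Convection: Sharp Threshold and Wetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when lateral walls convert hexagons into rolls in non-Boussinesq convection. Madruga and Riecke observed this conversion in simulations, bracketed its threshold, and conjectured that forcing hexagons at the wall would delay it. We treat their fluid equations analytically, with a straight version of their model wall, in the limit of weak non-Boussinesq effects and for any Prandtl number. We prove that the threshold is the equal-energy point $\epsilon_T$ of the two patterns. Below $\epsilon_T$ hexagons persist for all time outside a region whose size does not grow with the cell, whatever pattern the wall forces. From $\epsilon_T$ on, a wall of explicit, finite strength converts the entire cell to rolls without a nucleation barrier. A wall that forces hexagons preserves them up to their amplitude instability, which lies above $\frac94\epsilon_T$. In the amplitude equations the roll layer at the wall grows logarithmically as $\epsilon_T$ is approached. We obtain the exact prefactor, which changes form near $Pr=0.75$.
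\end{abstract}

\maketitle

\section{Introduction}

A fluid layer heated from below offers a well controlled setting for the competition between patterns of different symmetry \cite{BPA}. In the Oberbeck-Boussinesq (OB) approximation up-flow and down-flow are equivalent, and convection sets in as rolls. The temperature dependence of the material properties removes this equivalence. Such non-Boussinesq (NB) effects couple three sets of rolls resonantly and lead to hexagons at onset \cite{Busse}.

According to weakly nonlinear theory, rolls become stable at a reduced Rayleigh number $\epsilon=\epsilon_r$, while hexagons stay stable up to a larger value $\epsilon_b$. In experiments on CO$_2$, however, Bodenschatz {\em et al.} \cite{Bod} saw hexagons give way to rolls below the predicted $\epsilon_b$, with the rolls entering from the side wall. Simulations of a Swift-Hohenberg model showed the same behavior \cite{Xi}.

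Madruga and Riecke \cite{MR} examined the question with the fluid equations. They found that neither amplitude nor side-band instabilities account for the transition. They then modeled the wall by a ramp in the Rayleigh number combined with a patterned heating. Rolls took over the cell at $\epsilon=0.2$ and remained near the wall at $\epsilon=0.05$. They also conjectured that forcing hexagons at the wall would postpone the transition substantially.

The natural candidate for the threshold has long been known. It is the value $\epsilon_T$ at which both patterns have the same Lyapunov functional \cite{Busse,Bod,Xi}, and at which an existing front between them reverses its motion in the amplitude equations \cite{Pomeau,MNT}. Rigorous results concern free fronts in Swift-Hohenberg-type models \cite{DSSS,HJ}, including a computer-assisted construction of the stationary hexagon-roll front \cite{Berg}. These results do not decide what a wall does. A front must first be created and released, and a barrier to either step would move the transition above $\epsilon_T$. Moreover, no Lyapunov functional is available for the fluid equations.

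Here we solve this problem for straight walls and weak NB effects. For the fluid equations, and for all times, we prove that a sufficiently strong roll-forcing wall induces the transition at $\epsilon_T$, and that no forced pattern can induce it earlier in a wide cell. We also prove the conjecture of \cite{MR} in this regime, with the largest possible delay. Finally, we derive the law by which rolls wet the wall below $\epsilon_T$. The idea of an equal-energy point is classical. To our knowledge the statements about the walls are new, even at the level of the amplitude equations.

Sec.~\ref{s:basic} introduces the fluid equations, the walls, and the amplitude equations. In Sec.~\ref{s:valid} we bound the error of the amplitude equations. The transition is treated in Sec.~\ref{s:trans} and the roll layer in Sec.~\ref{s:wet}. Sec.~\ref{s:exp} relates the results to convection in gases, and Sec.~\ref{s:concl} summarizes them.

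\section{Basic equations}\label{s:basic}

\subsection{Fluid layer and walls}

We use the dimensionless equations of \cite{MR} for the momentum density ${\bf v}$ and the temperature deviation $\Theta$, with signs such that $R>0$ is destabilizing:
\begin{align}
&\frac1{Pr}\Big(\pd_tv_i+v_j\pd_j\frac{v_i}{\rho}\Big)
=\pd_j\Big[\nu\rho\Big(\pd_i\frac{v_j}\rho+\pd_j\frac{v_i}\rho\Big)\Big]\nonumber\\
&\qquad-\pd_ip+\delta_{i3}\Big[1+\gamma_1\Big(\frac\Theta R-2z\Big)\Big]\Theta,\label{e:v}\\
&\pd_t\Theta+\frac{v_j}\rho\pd_j\Theta=\frac{\pd_j(\lambda\pd_j\Theta)}{\rho c_p}-\gamma_3\pd_z\Theta\nonumber\\
&\qquad+R(1-\delta^2\sigma)\frac{v_z}\rho(1+\gamma_3z)+\delta^3S.\label{e:T}
\end{align}
In addition $\pd_jv_j=0$, and $u=({\bf v},\Theta)$ vanishes at $z=\pm\frac12$. The quantities $\rho,\nu,\lambda,c_p$ equal $1+\gamma(\Theta/R-z)$ with $\gamma=-\gamma_0,\gamma_2,\gamma_3,\gamma_4$, respectively. The terms $\sigma$ and $S$ represent the walls. Whether the cubic NB terms are kept or dropped, as in \cite{MR}, plays no role below.

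Weak NB effects are described by
\[
\gamma_i=\delta\hat\gamma_i(1+\epsilon),\qquad \epsilon=\frac{R-R_c}{R_c}=\delta^2\mu,\qquad\delta\ll1,
\]
where the $\hat\gamma_i$ are fixed and Busse's parameter $Q$ is nonzero.

Let $L$ be the linearized OB operator at $R_0\simeq1708$, with the pressure projected out. It is self-adjoint for the energy norm $\int(|{\bf v}|^2/Pr+\Theta^2/R_0)$. We use the classical facts \cite{Chandra} that $L\le0$, and that its largest eigenvalue $\omega_\bk$ at wavevector $\bk$ vanishes only for $|\bk|=q_c$. There it is simple and has a nondegenerate maximum in $|\bk|$. In its eigenfunction $\phi_\bk\propto e^{i\bk\cdot{\bf x}}$ both $v_z$ and $\Theta$ are even in $z$. Near onset the growth rate is $[\epsilon-\xi_0^2(|\bk|-q_c)^2]/\tau_0$, which defines the slow variables $X=\delta x/\xi_0$ and $T=\delta^2t/\tau_0$.

Put $\bk_1=q_c(1,0)$ and $\bk_{2,3}=\frac12q_c(-1,\pm\sqrt3)$. Along the walls, in the $y$-direction, the flow has the hexagon period $4\pi/(\sqrt3q_c)$. In $X$ it has period $\ell$, and $\delta$ is restricted so that $\ell\xi_0/\delta$ is a multiple of $4\pi/q_c$. No other symmetry is imposed on the flow.

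The ramp $\sigma(X)\ge0$ is smooth, even, $\ell$-periodic, and not identically zero. It is nonincreasing on $[0,\ell/2]$ and vanishes on $[X_w,\ell/2]$. Its shape does not depend on $\ell$, and we call $\Sigma=\sigma(1)$ the strength of the wall. The heating is
\[
S=\sigma(X)\chi(z)\sum_{j=1}^3W_je^{i\bk_j\cdot{\bf x}}+{\rm c.c.},
\]
with a smooth $\chi$ whose component along the critical mode is $1/\tau_0$. The vector $W\in\mathbb C^3$ is the pattern that the wall forces.

\subsection{Amplitude equations}

The expansion $u\simeq\delta\,\U[A]$, where $\U[A]=\sum_jA_j(X,T)\phi_{\bk_j}+{\rm c.c.}$, leads to
\begin{align}
\pd_TA_1={}&d_1A_1''+\mu A_1+\bar A_2\bar A_3+\sigma(W_1-A_1)\nonumber\\
&-\big(|A_1|^2+g|A_2|^2+g|A_3|^2\big)A_1\label{e:GL}
\end{align}
and its cyclic permutations. Primes denote $\pd_X$, and $d_1=1$, $d_2=d_3=\frac14$. We have normalized $\phi_\bk$ so that the cubic self-coupling is one, and have taken $\delta$ to be the quadratic coefficient. The published coefficients \cite{SLB,Busse}, collected in \cite{Xi}, are
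\begin{align}
\delta^2&=\frac{3Q^2}{R_0R_r},\qquad g=\frac{3R_h-R_r}{2R_r},\label{e:coef}\\
R_r&=0.69942-0.00472\,Pr^{-1}+0.00832\,Pr^{-2},\nonumber\\
R_h&=0.89360+0.04959\,Pr^{-1}+0.06787\,Pr^{-2}.\nonumber
\end{align}
Of these values the proofs use only $R_h>R_r>0$, which gives $g>1$ for every $Pr$.

Eq.~(\ref{e:GL}) is the gradient flow of
\[
E=\int_0^\ell\Big[\sum_j\frac{d_j}2|A_j'|^2+V(A)-V_h+\frac\sigma2|A-W|^2\Big]dX,
\]
where
\begin{align*}
V={}&\sum_j\Big(\frac{|A_j|^4}4-\frac{\mu|A_j|^2}2\Big)\\
&+\frac g2\sum_{j<l}|A_jA_l|^2-{\rm Re}(A_1A_2A_3).
\end{align*}
For $\mu>0$ the rolls $(\sqrt\mu,0,0)$ have $V=V_r=-\mu^2/4$. The hexagons are $H=(h,h,h)$ with $h>0$ and $(1+2g)h^2-h=\mu$. They have $V=V_h=\frac12h^3-\frac34(1+2g)h^4$, and their translates form a torus $\mathcal H$.

Normal to $\mathcal H$ the Hessian of $V$ has the eigenvalues $3h$, $2(1+2g)h^2-h$, and, twice, $2h-2(g-1)h^2$. With $m=1/(g-1)$, hexagons are therefore stable for $h<m$, that is, for $\mu<\mu_b=(g+2)m^2$. Rolls are stable for $\mu>\mu_r=m^2$.

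In terms of $s=\sqrt{2+2g}>2$,
\[
V_r-V_h=\tfrac14h^2\,[1-(2g-s)h]\,[(2g+s)h-1].
\]
For $\mu>0$ this changes sign once, at the simple zero
\begin{equation}
\mu_T=\frac1{(s-2)^2(s+1)}.\label{e:muT}
\end{equation}
Thus $\epsilon_T=\delta^2\mu_T$ satisfies
\begin{equation}
\frac{\epsilon_T}{\epsilon_r}=\frac{(s+2)^2}{4(s+1)}>\frac43,\quad
\frac{\epsilon_b}{\epsilon_T}=\frac{2(s^2+2)(s+1)}{(s+2)^2}>\frac94.\label{e:ratios}
\end{equation}

\begin{lemma}\label{l:min}
For $0<\mu<\mu_b$ every global minimizer of $V$ is a roll or lies in $\mathcal H$.
\end{lemma}

{\em Proof.} At a minimizer $A_1A_2A_3\ge0$. If one amplitude vanishes, so does the product of the other two, and we have a roll. Otherwise all three $|A_j|^2$ solve the quadratic equation
\[
(g-1)t^2+(\mu-g|A|^2)t+A_1A_2A_3=0.
\]
Two of them therefore agree, and we may take $A=(a,b,b)$ with $a,b>0$. Eliminating $\mu$ from $\nabla V=0$ gives $(a^2-b^2)(a-m)=0$. If $a=m$, then $b^2=(\mu-m^2)/(1+g)<m^2$. Minimizing $V$ over $b$ leaves a function of $a$ whose second derivative at this point is $-(g-1)(m^2-b^2)<0$. Hence $a=b$. \eop

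\section{Validity of the amplitude equations}\label{s:valid}

To reach infinite times we need an error bound that holds for every flow of size $\delta$ and can therefore be iterated. This strategy is due to Schneider \cite{Schneider}. We give the proof because (\ref{e:v},\ref{e:T}) are quasilinear and support a mean flow.

Let $\|u_\bk\|_{H^n}$ be the Sobolev norm per unit area of a horizontal Fourier component. We use $|u|=\sum_\bk\|u_\bk\|_{H^1}$, which controls the maximum of $u$. Initial data are solenoidal and satisfy the boundary conditions. For amplitudes, $\|A\|$ is the sum of the moduli of the Fourier coefficients.

Let $\Pi$ project onto the $\phi_\bk$ with $\bk$ in six small fixed discs around $\pm\bk_j$. The amplitudes $A[u]$ of a flow are defined by taking the coefficient of $\phi_\bk$ in $\Pi u/\delta$, at $\bk=\bk_j+(\delta\zeta/\xi_0,0)$, as the coefficient of $e^{i\zeta X}$ in $A_j$.

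The semiflow $\Phi_T$ of (\ref{e:GL}) is global, since the sets $\max_j|A_j|\le M$ are invariant for large $M$. It is smoothing, and Lipschitz on bounded sets \cite{Henry}.

\begin{lemma}\label{l:approx}
Given $K$ and $T_0\ge1$, there are $C$ and $\delta_0$ with the following property. If $\delta<\delta_0$ and $|u(0)|\le K\delta$, the solution of (\ref{e:v},\ref{e:T}) exists for $T\le T_0$. For $1\le T\le T_0$, with $A=\Phi_TA[u(0)]$,
\[
\|A[u]-A\|\le C\delta,\qquad|u-\delta\,\U[A]|\le C\delta^2 .
\]
\end{lemma}

{\em Proof.} i) {\em Unit time intervals.} The $\pm\bk_j$ are the only points of the critical circle with an allowed $k_y$, and the rigid plates damp all modes near $\bk=0$. So $L$ is negative on the range of $1-\Pi$, uniformly in $\bk$ and $\delta$. By the $H^2$ estimate for the Stokes problem in a layer \cite{Abe}, $\|(-L)^{n/2}u_\bk\|_{L^2}$ is uniformly equivalent to $\|u_\bk\|_{H^n}$ on this range for $n=1,2$.

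On $t\in I_n=[n,n+1]$ define
\begin{align*}
\|u\|_n&=\sum_\bk\Big(\sup_{I_n}\|u_\bk\|_{H^1}+\|u_\bk\|_{L^2(I_n;H^2)}\Big),\\
[F]_n&=\sum_\bk\|F_\bk\|_{L^2(I_n;L^2)}.
\end{align*}
For $\pd_tu=Lu+F$ the spectral theorem, applied at each $\bk$, gives
\begin{align}
\|u\|_n&\le C_0\big(|u(n)|+[F]_n\big),\nonumber\\
|u(n+1)|_*&\le\theta|u(n)|_*+C_0[F]_n\quad\text{if }\Pi u=0.\label{e:lin}
\end{align}
Here $\theta<1$, and $|\cdot|_*$ is the equivalent norm built from $(-L)^{1/2}$.

Since $H^1\subset L^\infty$ in $z$, the first part of $\|\cdot\|_n$ is an algebra norm, and
\[
[u\nabla^2\tilde u]_n+[\nabla u\nabla\tilde u]_n\le C_0\|u\|_n\|\tilde u\|_n .
\]
We may therefore expand the material properties in (\ref{e:v},\ref{e:T}) and obtain
\begin{align}
\pd_tu={}&Lu+\delta L_1u+B(u,u)\nonumber\\
&+\delta^2L_2u+\delta B_1(u,u)+\delta^3S+\mathcal R(u).\label{e:exp}
\end{align}
Here $B$ is the OB advection term, $L_1$ and $B_1$ are linear in the $\hat\gamma_i$, and $L_2$ contains $\mu$ and $\sigma$. For $\|u\|_n=O(\delta)$ we have $[\mathcal R]_n=O(\delta^4)$, and all terms after $Lu$ have Lipschitz constant $O(\delta)$. By contraction, $|u(n)|\le K'\delta$ thus yields a unique solution on $I_n$ with $\|u\|_n\le C\delta$.

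We assume this bound for $n\le N$, where $N\le\tau_0T_0/\delta^2$, and recover it for $N+1$. Constants $C$ may depend on $K'$, whereas constants $C_0$ do not.

ii) {\em Slaved modes.} The up-down reflection $(v_x,v_y,v_z,\Theta)(z)\mapsto(v_x,v_y,-v_z,-\Theta)(-z)$ commutes with $L$ and $B$ and anticommutes with $L_1$. The field $\psi=\Pi u/\delta$ is odd under it. Hence $L_1\psi+B(\psi,\psi)$ is even and is annihilated by $\Pi$. Write
\[
u=\delta\psi+\delta^2Z+r,\qquad Z=-L^{-1}\big(L_1\psi+B(\psi,\psi)\big).
\]
Then $\Pi r=0$, and (\ref{e:exp}) becomes
\[
\pd_t\psi=L\psi+\delta^2\mathcal N(\psi)+F,\qquad\pd_tr=Lr+G,
\]
with
\begin{align*}
\mathcal N={}&\Pi\big(L_2\psi+L_1Z+B_1(\psi,\psi)\\
&\quad+B(\psi,Z)+B(Z,\psi)+S\big),\\
[F]_n\le{}& C(\delta^3+\|r\|_n),\\
[G]_n\le{}& C(\delta^3+\delta\|r\|_n+\delta^2\Omega_n).
\end{align*}
The quantity $\Omega_n=\sum_\bk|\omega_\bk|\sup_{I_n}|\psi_\bk|\le C$ comes from $\pd_tZ$. By (\ref{e:lin}),
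\begin{equation}
\|r\|_n\le C_0\delta\theta_1^n+C\delta^2,\qquad\theta_1<1.\label{e:r}
\end{equation}
Consequently $\sum_{n\le N}[\delta^2\mathcal N+F]_n\le C$. Duhamel's formula for $\psi$, together with $\sum_n|\omega|e^{-|\omega|n}\le1+|\omega|$, now bounds the sum of the $\Omega_n$. Using this bound in (\ref{e:lin}) once more, we find
\begin{equation}
\sum_{n\le N}\Omega_n\le C,\qquad\sum_{n\le N}\big(\|r\|_n+[F]_n\big)\le C\delta.\label{e:sums}
\end{equation}

iii) {\em Coefficients.} In Fourier space $\mathcal N$ consists of convolutions with bounded kernels. Evaluating the kernels at the centers of the discs is exactly the standard weakly nonlinear calculation. It gives $1/\tau_0$ times the terms of (\ref{e:GL}) without derivatives. We claim that this replacement changes each kernel by at most $C$ times the total distance of its arguments from the centers.

By smoothness this is clear except for the part of $Z$ with a wavevector ${\bf K}$ near zero, which contains the mean flow. In $\phi_\bk$ the horizontal and vertical velocities are out of phase by $\pi/2$. Thus $B(\phi_\bk,\phi_{-\bk})+B(\phi_{-\bk},\phi_\bk)$ consists only of a vertical force and a heat source $b_\Theta(z)$. A vertical force with wavevector ${\bf K}$, including buoyancy, is a gradient up to $O(|{\bf K}|)$. Since $L^{-1}$ is uniformly bounded near ${\bf K}=0$, the response is $(0,\Theta_0)+O(|{\bf K}|)$ with $\pd_z^2\Theta_0=-b_\Theta$. This proves the claim.

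Terms cut off at the rim of a disc obey the same bound, and the spread of the Fourier modes of $\sigma$ contributes $O(\delta)$. The distance of $\bk$ from its center is at most $C|\omega_\bk|^{1/2}$. The error in $\delta^2\mathcal N$, integrated over time, is therefore at most
\begin{equation}
C\delta^2\sum_{n\le N}\big(\delta+\Omega_n^{1/2}\big)\le C\delta,\label{e:freeze}
\end{equation}
by (\ref{e:sums}) and the Cauchy-Schwarz inequality.

iv) {\em Comparison.} In the discs $\tau_0\omega_\bk=-d_j\delta^2\zeta^2(1+O(\delta\zeta))$. The linear semigroups for $A[u]$ and $A$ thus differ in norm by at most $C_0\min(1,\delta T^{-1/2})$. With (\ref{e:sums},\ref{e:freeze}), Duhamel's formula gives for $e=\|A[u]-A\|$
\[
e(T)\le C_0\min(1,\delta T^{-1/2})+C\delta+C\int_0^Te\,dT' .
\]
By Gronwall's inequality the integral can be absorbed into $C\delta$. With (\ref{e:r}) we get $|u(N+1)|\le C_0\delta+C\delta^2$, so the choice $K'=2C_0$ closes the induction. For $T\ge1$ we have $e\le C\delta$ and $|r|\le C\delta^2$, and $A$ is uniformly smooth. This gives both estimates. \eop

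We say that a flow {\em starts near} $A^0\in\mathbb C^3$ if $|u(0)-\delta\,\U[A^0]|\le\eta\delta$. It {\em settles on} $A^*$ if it exists for all time and
\[
\limsup_{t\to\infty}|u(t)-\delta\,\U[A^*]|\le C\delta^2 .
\]
The constants $\eta>0$ and $C$ are independent of $\delta$.

\begin{lemma}\label{l:settle}
Suppose that $\Phi_TA^0\to A^*$ and that the linearization of (\ref{e:GL}) at $A^*$ is negative definite. Then for small $\eta$ and $\delta$ every flow starting near $A^0$ settles on $A^*$.
\end{lemma}

{\em Proof.} There are $T_1\ge1$ and a ball around $A^*$ in which $\Phi_{T_1}$ at least halves the distance to $A^*$. By continuous dependence and Lemma~\ref{l:approx}, $A[u]$ enters this ball. Its distances from $A^*$ at successive steps $T_1$ then obey $e_{n+1}\le e_n/2+C\delta$. Lemma~\ref{l:approx} with $T_0=2T_1$ covers the times in between. \eop

\section{Wall-induced transition}\label{s:trans}

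We can now state the main result.

\begin{theorem}\label{t:main}
Fix $Pr>0$, the $\hat\gamma_i$, $\mu$, $\ell$, $\sigma$, and $W$. For sufficiently small $\eta$ and $\delta$ the solutions of the fluid equations (\ref{e:v},\ref{e:T}) behave as follows.

{\rm(a)} Let $0<\mu<\mu_T$ and let $W$ be arbitrary. A flow starting near $H$ exists for all time. At each $T\ge2$ it is within $C\delta^2$ of a pattern $\delta\,\U[A]$ with
\begin{equation}
\int_0^\ell{\rm dist}(A,\mathcal H)^2\,dX\le C_*,\label{e:bulk}
\end{equation}
where $C_*$ is independent of $\ell$, $T$, and $\delta$.

{\rm(b)} Let $\mu_T\le\mu<\mu_b$ and $W=(w,0,0)$ with $w>\sqrt\mu$. Let the strength of the wall satisfy
\begin{equation}
\frac{(1+2g)w^3}{\Sigma}+2w\,e^{-\sqrt\Sigma/2}<w-\sqrt\mu .\label{e:wall}
\end{equation}
Then a flow starting near $H$ settles on pure rolls $(a_*(X),0,0)$ with $a_*\ge\sqrt\mu$.

{\rm(c)} Let $0<\mu<\mu_b$ and $W=H$. Then a flow starting near $H$ settles on $H$. If $\mu_r<\mu\le\mu_T$ and $\Sigma$ exceeds a constant depending only on $g$, a flow starting near the rolls $(\sqrt\mu,0,0)$ settles on $H$ as well.
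\end{theorem}

By (\ref{e:bulk}), the part of the cell that differs appreciably from hexagons stays bounded as $\ell$ grows. Condition (\ref{e:wall}) does not involve $\ell$ and can be met at $\mu_T$ itself. One fixed wall therefore produces the transition at $\mu_T$ in the limit $\delta\to0$ followed by $\ell\to\infty$.

\subsection{Persistence of hexagons}

We first prove (a). By Lemma~\ref{l:min} and the positivity of the Hessian, $V-V_h\ge c\,{\rm dist}(A,\mathcal H)^2$ with $c>0$. Moreover $E(H)=\frac12|H-W|^2\int\sigma\,dX$ is independent of $\ell$. It is thus enough to keep the energy below $E(H)+1$.

The critical points of $E$ of bounded energy form a compact set, and the Hessian of $E$ is a Fredholm operator. Near each critical point a Lyapunov-Schmidt reduction gives a smooth function of finitely many variables with the same critical values. By Sard's theorem there is a noncritical value $E_1$ between $E(H)$ and $E(H)+1$.

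The set $\mathcal K=\{E\le E_1\}$ is bounded in $H^1$, and hence for $\|\cdot\|$. The closure of $\Phi_1\mathcal K$ is compact in $H^1$. On it $E\circ\Phi_1<E_1$, because no equilibrium has energy $E_1$. Hence $\sup_{\mathcal K}E\circ\Phi_2<E_1$. Since $E\circ\Phi_2$ is Lipschitz on bounded sets, $\Phi_2$ maps a $\|\cdot\|$-neighborhood of $\mathcal K$ of fixed width into $\mathcal K$.

Initially $A[u]$ lies in this neighborhood. By Lemma~\ref{l:approx} it lies within $C\delta$ of $\mathcal K$ at $T=2$, and so again in the neighborhood. For $2\le T\le4$ the flow is within $C\delta^2$ of $\delta\,\U[A]$ with $A\in\mathcal K$. Iteration proves (a). \eop

\subsection{Walls that force rolls}\label{s:rolls}

For (b) and (c) we apply Lemma~\ref{l:settle}. The relevant solutions of (\ref{e:GL}) are real and of the form $A=(a,b,b)$, with
\begin{align*}
\pd_Ta={}&a''+a(\mu-a^2)-(2ga-1)b^2+\sigma(W_1-a),\\
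\pd_Tb={}&\tfrac14b''+b\,[\mu+a-ga^2-(1+g)b^2]+\sigma(W_2-b).
\end{align*}
In the bistable range $1/(2g)<h<m<\sqrt\mu$. The off-diagonal entries of the Jacobian are $-2b(2ga-1)$ and $-b(2ga-1)$. For $a\ge h$ and $b\ge0$ the system for $(a,-b)$ is therefore cooperative and obeys the maximum principle \cite{Volpert}.

Take $W=(w,0,0)$ and start from $H$. The rectangle $h\le a\le w$, $0\le b\le h$ is invariant. The pair $(\pd_Ta,-\pd_Tb)$ solves a cooperative linear system with nonnegative initial values $\sigma(w-h)$ and $\sigma h$. So $a$ increases and $b$ decreases in time, and they converge to a steady state.

On $(0,\ell/2)$ the pair $(-a',b')$ solves a cooperative system with zero initial and boundary values. Its sources $-\sigma'(w-a)$ and $-\sigma'b$ are nonnegative. Hence the steady state has $a'\le0\le b'$ on this interval. Up to here we have used only $\mu_r<\mu<\mu_b$.

Introduce $f=a-\sqrt\mu$ and the spatial decay rates of the roll state,
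\[
\kappa_a^2=2\mu,\qquad\kappa_b^2=4\big[(g-1)\mu-\sqrt\mu\,\big]>0 .
\]
The steady equations read
\begin{align}
f''={}&a(a+\sqrt\mu)f+(2ga-1)b^2-\sigma(w-a),\label{e:f}\\
b''={}&\big[\kappa_b^2+4(1+g)b^2+4\sigma+4\Gamma f\big]b,\label{e:b}
\end{align}
where $\Gamma=g(a+\sqrt\mu)-1>0$.

The wall lifts $a$ above the roll amplitude. Indeed, on $[0,1]$ we have $(w-a)''\ge\Sigma(w-a)-(1+2g)w^3$, so that
\[
w-a\le\frac{(1+2g)w^3}\Sigma+w\,\frac{\cosh(\sqrt\Sigma X)}{\cosh\sqrt\Sigma}.
\]
By (\ref{e:wall}), $f(\frac12)>0$.

Suppose now that $b\not\equiv0$, so that $b>0$ everywhere. If $f$ were nonnegative throughout, (\ref{e:b}) would make the periodic function $b$ strictly convex. Hence $f$ has a first zero $X_0\in(\frac12,\ell/2)$. We write $\beta=-f'(X_0)\ge0$.

As in Cahn's theory of wetting \cite{Cahn}, we use the first integral of the bulk equations,
\[
J=\tfrac12a'^2+\tfrac14b'^2-V(a,b,b).
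\]
In the presence of the wall it satisfies
\begin{equation}
J'=\tfrac12\sigma\,\big(|A-W|^2\big)'\ge0\quad\text{on }[0,\ell/2].\label{e:J}
\end{equation}
With two components $J$ does not determine the profile, but its sign can be found at $X_0$. There
\begin{equation}
J(X_0)+V_r=\tfrac12\beta^2+\tfrac14P(X_0),\label{e:JX0}
\end{equation}
where $P=b'^2-\kappa_b^2b^2-2(1+g)b^4$. By (\ref{e:b}),
\begin{equation}
P'=8(\sigma+\Gamma f)\,bb'\ge8\sigma bb'\quad\text{on }[0,X_0].\label{e:P}
\end{equation}

Condition (\ref{e:wall}) implies $\Sigma>(1+2g)w^2$ and $e^{\sqrt\Sigma}>4$. The first inequality gives $P(0)\ge-3\Sigma\,b(0)^2$. On $[0,\frac12]$ we have $b''\ge4\Sigma b$, so the second gives $b(\frac12)\ge b(0)\cosh\sqrt\Sigma\ge2b(0)$. Integrating (\ref{e:P}) yields
\[
P(X_0)\ge P(0)+4\Sigma\big[b(\tfrac12)^2-b(0)^2\big]\ge9\Sigma\,b(0)^2 .
\]
At the center of the cell $a'=b'=0$. We thus arrive at the key inequality
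\begin{equation}
J_*\equiv V_r-V\big(A(\ell/2)\big)\ge\tfrac12\beta^2+2\Sigma\,b(0)^2>0 .\label{e:key}
\end{equation}
The invasion can stop only if the pattern at the center has lower energy than rolls. For $\mu\ge\mu_T$ this is excluded by Lemma~\ref{l:min}. Hence $b\equiv0$.

The limit is therefore $(a_*,0,0)$, and (\ref{e:f}) at a minimum of $a_*$ shows $a_*\ge\sqrt\mu$. It remains to check stability in the full complex system. The real and imaginary parts of a perturbation of $A_1$ are governed by $\pd_X^2+\mu-\sigma-3a_*^2$ and $\pd_X^2+\mu-\sigma-a_*^2$. Both are bounded above by $\pd_X^2-\sigma<0$. The operator acting on $(A_2,\bar A_3)$ is bounded above by
\[
\mu+a_*-ga_*^2\le a_*(1-a_*/m)<0 .
\]
Lemma~\ref{l:settle} now gives (b). \eop

\subsection{Walls that force hexagons}

For $W=H$ the heating compensates the ramp, and $H$ solves (\ref{e:GL}) exactly. The second variation of $E$ in a direction $\tilde A$ is the integral of $\sum_jd_j|\tilde A_j'|^2+\sigma|\tilde A|^2$ plus the Hessian form of $V$. For $\mu<\mu_b$ the latter is nonnegative, so the sum is positive definite. Lemma~\ref{l:settle} gives the first claim of (c).

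Now start from rolls. The argument of Sec.~\ref{s:rolls} applies in the rectangle $h\le a\le\sqrt\mu$, $0\le b\le h$, with all monotonicities reversed. It yields a steady state for which $N=|A-H|^2$ is nondecreasing on $[0,\ell/2]$, so (\ref{e:J}) holds again.

Let $\Lambda$ bound the Hessian of $V$ on the rectangle for all $\mu_r<\mu\le\mu_T$. The function $N_1=\sum_jd_j(A_j-h)^2$ lies between $N/4$ and $N$. For $\Sigma>\Lambda$ it satisfies on $[0,1]$
\[
N_1''\ge2(A-H)\cdot\nabla V+2\sigma N\ge2(\Sigma-\Lambda)N_1 .
\]
Since $N_1'(0)=0$, we get $N(1)\ge2N(0)$ for large $\Sigma$. Together with $J(0)\ge-V_h-\frac12\Lambda N(0)$ and (\ref{e:J}), this gives
\[
V_h-V\big(A(\ell/2)\big)\ge\tfrac12(\Sigma-\Lambda)N(0).
\]
For $\mu\le\mu_T$ the left side is at most zero. So $A(0)=H$ and $A'(0)=0$, which implies $A\equiv H$. Lemma~\ref{l:settle} completes the proof of Theorem~\ref{t:main}. \eop

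\section{Roll layer at the wall}\label{s:wet}

Below the transition a few rolls line the wall, in the experiments \cite{Bod} as well as in the simulations \cite{MR}. This layer is described by the steady state of Sec.~\ref{s:rolls} for $\mu<\mu_T$. By Lemma~\ref{l:approx}, a flow starting near $H$ comes as close to this state as we wish, and stays there for any prescribed span of $T$, provided $\eta$ and $\delta$ are small enough.

We define the thickness $D$ of the layer as the first point at which $a(D)=m$.

\begin{theorem}\label{t:wet}
Let $W=(w,0,0)$, and let (\ref{e:wall}) hold at $\mu_T$. There is a function $\ell_0(\mu)$ such that, uniformly for $\ell\ge\ell_0(\mu)$,
\begin{equation}
D=\frac{1+o(1)}{\kappa}\,\ln\frac1{\mu_T-\mu}\qquad(\mu\uparrow\mu_T).\label{e:log}
\end{equation}
Here $\kappa=\min(\kappa_a,2\kappa_b)$ is evaluated at $\mu_T$, where
\begin{equation}
\kappa_a=\sqrt{2\mu_T},\quad\frac{2\kappa_b}{\kappa_a}=2\big(\sqrt{s+1}-1\big)\sqrt{s-2}.\label{e:kappa}
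\end{equation}
\end{theorem}

The prefactor does not depend on the details of the wall. A competition between two decay lengths is familiar from Landau theories of equilibrium wetting \cite{Hauge}.

{\em Proof.} The steady state has energy at most $E(H)$ and so satisfies (\ref{e:bulk}). Since it is monotone, $A(\ell/2)\to H$ as $\ell\to\infty$ while $D$ stays bounded. For $\ell\ge\ell_0(\mu)$ we therefore have
\begin{equation}
\tfrac12(V_r-V_h)\le J_*\le V_r-V_h,\label{e:Jstar}
\end{equation}
so that $J_*$ is comparable to $\mu_T-\mu$. We must show $\ln J_*=-(\kappa+o(1))D$.

Below, $c$ and $C$ are positive constants independent of $\mu$ and $\ell$, and $b_0=b(X_0)$. The derivatives of $a$ and $b$ are uniformly bounded. From (\ref{e:b}) and $b'(0)=0$ we also have $0\le b'\le Cb$.

i) {\em Lower bound from $a$.} Outside the ramp $f''\ge\kappa_a^2f$ as long as $f\ge0$. Hence $f\le Ce^{-\kappa_aX}$ on $[0,X_0]$. On that interval (\ref{e:f}) shows that $Y=\kappa_af-f'$ satisfies
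\[
Y'\ge-(\kappa_a+Cf)Y-Cb_0^2 .
\]
Since $Y(\frac12)\ge c$ and $Y(X_0)=\beta$, it follows that
\begin{equation}
\beta+b_0^2\ge c\,e^{-\kappa_aX_0}.\label{e:left}
\end{equation}
If $X_0\le X_w$, then $b_0\le Cb(0)$, and (\ref{e:key},\ref{e:left}) give $J_*\ge c$. So $X_0>X_w$ for $\mu$ close to $\mu_T$.

On $[X_0,D]$ the function $\tilde Y=-\kappa_af-f'$ obeys $\tilde Y'\le\kappa_a\tilde Y-cb_0^2$. Moreover $\tilde Y(X_0)=\beta$, $\tilde Y(D)\ge c$, and $D-X_0\ge c$. Integration gives
\[
\beta\ge c\,b_0^2+c\,e^{-\kappa_a(D-X_0)}.
\]
Thus $b_0^2$ can be dropped in (\ref{e:left}). Multiplying the two lower bounds on $\beta$ and using (\ref{e:key}), we obtain $J_*\ge c\,e^{-\kappa_aD}$. In particular $D\to\infty$.

ii) {\em Plateau.} Outside the ramp $J$ is constant, so by (\ref{e:Jstar})
\[
\tfrac12a'^2+\tfrac14b'^2\ge V-V_h-\tfrac12(V_r-V_h).
\]
Fix a small $\vartheta>0$, on which $c$ and $C$ may now depend. On $[X_w,D]$ we have $a\ge m$. By Lemma~\ref{l:min} the right side is then at least $c$ wherever $\max(|f|,b)\ge\vartheta$, provided $\mu$ is close to $\mu_T$. As $a$ and $b$ are monotone and bounded, these points fill an initial and a final segment of bounded length. Hence $|f|,b\le\vartheta$ on $[X_1,D-X_1]$, with $X_1$ depending only on $\vartheta$.

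iii) {\em Lower bound from $b$.} We have $b(D)\ge c$. Otherwise $b'\le Cb$ would keep $b$ small on a long interval beyond $D$. There $h\le a\le m$, so (\ref{e:f}) would give $a''\le-c$ and drive $a$ below $h$.

On the plateau $b''=(\kappa_b^2+O(\vartheta))b$. The corresponding lower bound on $b''$ holds on all of $[0,D-X_1]$. Thus there are rates $\kappa_b^\pm=\kappa_b\pm O(\vartheta)$ such that
\begin{equation}
b(0)\ge c\,e^{-\kappa_b^+D},\qquad b(X)\le C\,e^{-\kappa_b^-(D-X)}\label{e:bb}
\end{equation}
for $0\le X\le D$. By (\ref{e:key}), $J_*\ge c\,e^{-2\kappa_b^+D}$.

iv) {\em Upper bound.} Since $X_0>X_w$, the quantity (\ref{e:JX0}) equals $J_*$. Choose $\kappa_a^-=\kappa_a-O(\vartheta)$ with $a(a+\sqrt\mu)\ge(\kappa_a^-)^2$ on $[0,D-X_1]$, and put $\kappa^-=\min(\kappa_a^-,2\kappa_b^-)$. From $P(0)\le0$ and (\ref{e:P},\ref{e:bb}),
\[
P(X_0)\le C\int_0^De^{-\kappa_aX}b^2\,dX\le CD\,e^{-\kappa^-D}.
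\]

We bound $\beta$ twice. The inequality $f''\ge\kappa_a^2f$ on $[X_w,X_0]$ gives $\beta\le Ce^{-\kappa_aX_0}$. On $[X_0,D-X_1]$ the bounded function $\hat Y=-\kappa_a^-f-f'$ satisfies $\hat Y'\ge\kappa_a^-\hat Y-Cb^2$. With (\ref{e:bb}) this gives
\[
\beta=\hat Y(X_0)\le CD\,e^{-\kappa^-(D-X_0)},
\]
which holds trivially if that interval is empty. The product of the two bounds gives $\beta^2\le CD\,e^{-\kappa^-D}$, and so $J_*\le CD\,e^{-\kappa^-D}$.

Letting $\mu\uparrow\mu_T$ and then $\vartheta\to0$ proves (\ref{e:log}). Eq.~(\ref{e:kappa}) follows by inserting (\ref{e:muT}). \eop

As a by-product, a subsequence of the profiles $A(D+\cdot)$ converges to a monotone steady solution on the line at $\mu=\mu_T$. It has $J=-V_r$ and $a(0)=m$, so by Lemma~\ref{l:min} it connects rolls to hexagons. The stationary front of the amplitude equations, obtained with computer assistance for the Swift-Hohenberg coefficients in \cite{Berg}, thus exists for every $g>1$.

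\section{Comparison with convection in gases}\label{s:exp}

Table~\ref{tab} evaluates (\ref{e:coef},\ref{e:ratios},\ref{e:kappa}) at the Prandtl numbers considered in \cite{MR}. The ratio $\epsilon_b/\epsilon_T$ is the factor by which the range of hexagons grows when the wall forces hexagons instead of rolls. It is about $2.6$ in CO$_2$ and $4.2$ in H$_2$-Xe.

\begin{table}[h]
\begin{tabular}{|l|ccccc|}\hline
 & $Pr$ & $g$ & $\epsilon_T/\epsilon_r$ & $\epsilon_b/\epsilon_T$ & $2\kappa_b/\kappa_a$\\ \hline
CO$_2$ & 0.86 & 1.72 & 1.41 & 2.64 & 0.95\\
SF$_6$ & 0.80 & 1.75 & 1.41 & 2.66 & 0.98\\
H$_2$-Xe & 0.17 & 5.02 & 1.67 & 4.20 & 2.70\\ \hline
\end{tabular}
\caption{Threshold ratios and decay rates in the limit of weak NB effects.\label{tab}}
\end{table}

The two rates in Theorem~\ref{t:wet} coincide at $s\simeq2.36$, which corresponds to $Pr\simeq0.75$. For larger $Pr$ the thickness of the roll layer is set by the tail of the two oblique modes, which the wall damps. For smaller $Pr$ it is set by the excess roll amplitude that the wall imposes.

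For the NB coefficients of the wall simulations in \cite{MR}, the weights given in \cite{BPA} yield $Q\simeq5.1$. Eqs.~(\ref{e:coef},\ref{e:muT}) then give $\epsilon_T\simeq0.18$. This lies between the run in which hexagons persisted ($\epsilon=0.05$) and the run in which rolls invaded ($\epsilon=0.2$). It exceeds the experimental value $\epsilon\simeq0.11$ quoted in \cite{MR}. The comparison is only indicative. Those cells are circular, and their NB effects are strong enough to remove the amplitude instability altogether \cite{MR}.

\section{Conclusion}\label{s:concl}

We have turned the numerical observation that side walls induce the transition from hexagons to rolls \cite{MR} into a theorem for the fluid equations, with a sharp threshold at every Prandtl number. A roll-forcing wall that satisfies (\ref{e:wall}) leaves no nucleation barrier from $\epsilon_T$ on, and no forced pattern can remove the hexagons from a wide cell below $\epsilon_T$. A hexagon-forcing wall preserves them up to $\epsilon_b$ and, if strong enough, restores them from rolls at $\epsilon_T$. The logarithmic growth of the roll layer gives a precursor of the transition that could be measured by counting rolls at the wall.

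The results are asymptotic. They hold for $\delta$ below a bound that depends on $\ell$ and that we have not estimated. They assume straight walls, modeled by a smooth ramp and a heating, and flows with the hexagon period along the wall. Curved walls, long-wave perturbations along the wall, and the strongly nonlinear regime of reentrant hexagons \cite{MRP,MR} are not covered.

\begin{thebibliography}{99}
\bibitem{BPA} E. Bodenschatz, W. Pesch, and G. Ahlers, Annu. Rev. Fluid Mech. {\bf 32}, 709 (2000).
\bibitem{Busse} F. H. Busse, J. Fluid Mech. {\bf 30}, 625 (1967).
\bibitem{Bod} E. Bodenschatz, J. R. de Bruyn, G. Ahlers, and D. S. Cannell, Phys. Rev. Lett. {\bf 67}, 3078 (1991).
\bibitem{Xi} H.-W. Xi, J. D. Gunton, and J. Vi\~nals, arXiv:patt-sol/9305001 (1993).
\bibitem{MR} S. Madruga and H. Riecke, arXiv:nlin/0602012 (2006).
\bibitem{Pomeau} Y. Pomeau, Physica D {\bf 23}, 3 (1986).
\bibitem{MNT} B. A. Malomed, A. A. Nepomnyashchy, and M. I. Tribelsky, Phys. Rev. A {\bf 42}, 7244 (1990).
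\bibitem{DSSS} A. Doelman, B. Sandstede, A. Scheel, and G. Schneider, Eur. J. Appl. Math. {\bf 14}, 85 (2003).
\bibitem{HJ} B. Hilder and J. Jansen, arXiv:2604.09530 (2026).
\bibitem{Berg} J. B. van den Berg, A. Desch\^enes, J.-P. Lessard, and J. D. Mireles James, SIAM J. Appl. Dyn. Syst. {\bf 14}, 942 (2015).
\bibitem{Chandra} S. Chandrasekhar, {\em Hydrodynamic and Hydromagnetic Stability} (Clarendon, Oxford, 1961).
\bibitem{SLB} A. Schl\"uter, D. Lortz, and F. Busse, J. Fluid Mech. {\bf 23}, 129 (1965).
\bibitem{Schneider} G. Schneider, Commun. Math. Phys. {\bf 164}, 157 (1994).
\bibitem{Henry} D. Henry, {\em Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981).
\bibitem{Abe} T. Abe and Y. Shibata, J. Math. Fluid Mech. {\bf 5}, 245 (2003).
\bibitem{Volpert} A. I. Volpert, V. A. Volpert, and V. A. Volpert, {\em Traveling Wave Solutions of Parabolic Systems} (AMS, Providence, 1994).
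\bibitem{Cahn} J. W. Cahn, J. Chem. Phys. {\bf 66}, 3667 (1977).
\bibitem{Hauge} E. H. Hauge, Phys. Rev. B {\bf 33}, 3322 (1986).
\bibitem{MRP} S. Madruga, H. Riecke, and W. Pesch, J. Fluid Mech. {\bf 548}, 341 (2006).
\end{thebibliography}

\end{document}
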